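\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\fl}{{\textsc{Facility Location}}\xspace}
\newcommand{\eps}{\epsilon}
\newcommand{\conn}{{\rm conn}}
\newcommand{\open}{{\rm open}}
\newcommand{\cost}{{\rm cost}}
\newcommand{\opt}{{\rm opt}}
\newcommand{\poly}{{\rm poly}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathbf{E}}

\title{A PTAS for Facility Location on Disk Graphs and Pseudo-Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pseudo-disk graph is the intersection graph of Jordan regions in the plane whose boundaries pairwise cross at most twice. Disk graphs with arbitrary radii are the main example. We consider \fl with arbitrary opening costs on these graphs, where the distance between two vertices is the number of edges on a shortest path.

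We give a randomized Polynomial Time Approximation Scheme (PTAS) for this problem. It runs in time $n^{\poly(1/\eps)}$ and needs only the graph, not the regions. To our knowledge no approximation scheme was known even for disk graphs, and the problem is APX-hard for intersection graphs of general connected regions. The algorithm uses a single combinatorial property of the metric, which planar, minor-free and two-dimensional Euclidean metrics also have. It also gives bicriteria schemes for $k$-\textsc{Median} and \textsc{Knapsack Median}, and an additive scheme for budgeted coverage.
\end{abstract}

\section{Introduction}

Intersection graphs of disks are the standard model of wireless networks. Each device is a disk, and two devices communicate directly when their disks meet. Unit disk graphs (UDGs) describe identical devices, while devices of different power give disks of different radii.

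More generally, a family of \emph{pseudo-disks} is a finite family of closed Jordan regions in which any two boundaries either are disjoint or cross in exactly two points. A \emph{pseudo-disk graph} has one vertex for each region and an edge between any two regions that intersect. After a small perturbation of the disks, every disk graph is of this form. We write $d(u,v)$ for the number of edges on a shortest $u$--$v$ path.

Approximation schemes on these graphs are known for a number of local problems, such as unweighted dominating set \cite{GP,RR} and several vertex deletion problems on disk graphs \cite{LPSXZ}. For network design on geometric intersection graphs, see \cite{KM}.

We consider \fl. The input is a metric $d$, a set $C$ of clients, and a set $F$ of facilities with opening costs $f_i\ge0$. We look for $D\subseteq F$ that minimizes $\sum_{i\in D}f_i+\sum_{c\in C}d(c,D)$. In general metrics a ratio below $1.463$ is hard to achieve \cite{GK}. Li \cite{Li} obtained $1.488$, and \cite{HMM} is recent work on this threshold. A PTAS is known in the Euclidean plane \cite{ARR}, in doubling metrics \cite{CFS}, in planar graphs \cite{CPP}, and for uniform opening costs in minor-free graphs \cite{CKM}.

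Friggstad, Rezapour, Salavatipour and Sun \cite{FRSS} pointed out that little is known for dense geometric graphs. They gave a quasi-polynomial time scheme for UDGs whose edges have their Euclidean lengths. Their analysis uses the common radius to accept an additive constant in each distance when clients are far from their facilities, and to reduce to Euclidean instances otherwise. In a disk graph, a ball of radius $2$ can contain disks of arbitrarily many scales, and the cost may come entirely from distances $1$ and $2$. The same obstacle affects planar emulators and low-treewidth embeddings of intersection graphs \cite{CCTZ}, which lose a constant factor or an additive constant. Our main result is a PTAS for all pseudo-disk graphs.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given an instance of \fl on an $n$-vertex pseudo-disk graph and $\eps>0$, finds a $(1+\eps)$-approximate solution with high probability in time $n^{\poly(1/\eps)}$. It does not need a geometric representation of the graph.
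\end{theorem}

Some condition on the regions is necessary. Take a cubic graph with edge set $E$ and vertex cover number $\tau$. Turn its vertices into a clique of facilities of cost $1$, and turn each edge into a client adjacent to its two ends. The optimum is $|E|+\tau$, which is APX-hard to compute \cite{AK}. The resulting graph is a split graph, and hence an intersection graph of curves in the plane.

The method also handles budgets. In \textsc{Knapsack Median} we minimize $\sum_c d(c,D)$ over sets $D$ of total weight at most $B$. Unit weights give $k$-\textsc{Median}.

\begin{theorem}\label{thm:knapsack}
For \textsc{Knapsack Median} on a connected pseudo-disk graph, one can find with high probability, in time $n^{\poly(1/\eps)}$, a solution of weight at most $(1+\eps)B$ whose connection cost is at most $1+\eps$ times the optimum for budget $B$.
\end{theorem}

\begin{theorem}\label{thm:coverage}
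Suppose that each client $c$ of a pseudo-disk graph has a value and a radius $t_c$, and is served if some open facility is within distance $t_c$. Given facility costs and a budget $B$, one can find with high probability, in time $n^{\poly(1/\eps)}$, facilities of cost at most $B$ that serve value at least $\opt-\eps N$. Here $\opt$ is the optimum for budget $B$ and $N$ is the total value of all clients.
\end{theorem}

Replacing points by tiny disks shows that Theorem \ref{thm:coverage} includes covering points by pseudo-disks and hitting pseudo-disks by points. With unit costs these two problems have a PTAS by local search \cite{CDRS}. With general costs, Bhore, Chan and Manurangsi \cite{BCM} recently obtained ratio $1-1/e+\Omega(1)$ for geometric problems of this type. Theorem \ref{thm:coverage} gives ratio $1-\eps$ whenever a constant fraction of the value can be served. All three theorems also hold in the Euclidean plane and in edge-weighted graphs that exclude a fixed minor.

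We note three limits of these results. Theorem \ref{thm:knapsack} exceeds the budget, and the error in Theorem \ref{thm:coverage} is additive. Also, our argument for pseudo-disk graphs uses that distances count edges, so it does not cover the Euclidean edge lengths of \cite{FRSS}.

To prove Theorem \ref{thm:main} we do not approximate distances at all. We rewrite the instance as a coverage problem whose total value is $O_\eps(\opt)$, and then proceed in three steps.
\begin{enumerate}
\item We show that the resulting set system is \emph{flat}: its intersection graph excludes a fixed induced minor, and still does after any elements are deleted.
\item We keep only a few candidate facilities for each of $O(\log n)$ sizes. After a small loss, their intersection graph has degeneracy $O_\eps(\log n)$.
\item We show that a $k$-degenerate graph excluding a fixed induced minor has treewidth $O_\eps(k)$ once a random vertex set is deleted, where each vertex is deleted with probability at most $\eps$.
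\end{enumerate}
The treewidth is then $O_\eps(\log n)$, and dynamic programming takes polynomial time. It is essential that the bound in the third step is linear in $k$.

Several ingredients come from earlier work. Reading each client's scale from the average cost of its cluster in an approximate solution is an idea of \cite{CPP}, also used in \cite{FRSS}. Our first step adapts the Hanani--Tutte argument by which Chang, Gao and Le \cite{CGL} bound the VC-dimension of balls in pseudo-disk graphs. Browne and Chang \cite{BC} prove related sparsity properties for balls in planar graphs. The second step uses the shallow packing lemma \cite{DEG,Mus}. The type of decomposition in the third step is Dvo\v{r}\'ak's fractional treewidth-fragility \cite{Dvo}; Hickingbotham \cite{Hic} obtained Baker-type decompositions for induced-minor-free graphs of bounded degree. Our proof combines the separators of \cite{KL,Lee} with a sampling argument in the style of \cite{CS,GW}. Le \cite{Le} recently used logarithmic treewidth to obtain approximation schemes in planar and minor-free graphs.

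\section{Preliminaries}

For $D\subseteq F$ let $\open(D)=\sum_{i\in D}f_i$, $\conn(D)=\sum_{c\in C}d(c,D)$ and $\cost(D)=\open(D)+\conn(D)$. We assume that all distances are finite, since \fl splits over connected components. Logarithms are in base $2$, and $0<\eps<1$.

A graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ later neighbors. A graph $H$ is an \emph{induced minor} of $G$ if $G$ has disjoint connected \emph{branch sets}, one for each vertex of $H$, such that two branch sets are joined by an edge exactly when their vertices are adjacent in $H$.

Fix $h\geq3$ and let $H_h$ be $K_h$ with every edge subdivided once. We denote its branch sets by $B_u$ and $B_{uv}$, for the vertices $u$ and edges $uv$ of $K_h$. All hidden constants and polynomials may depend on $h$. By Mader's theorem there is an integer $\gamma=\gamma(h)$ with the following property: if $\Gamma$ does not have $K_h$ with every edge subdivided twice as a minor, then $|E(\Gamma)|\le\gamma|V(\Gamma)|$. This applies in particular to $H_h$-minor-free graphs. We will also use the following fact twice.
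\begin{quote}
$(\ast)$ If $H_h$ is a minor of $\Gamma$, then it is an induced minor of a subgraph of $\Gamma$ that has no isolated vertices.
\end{quote}
Indeed, keep a spanning tree of each branch set and one edge for each edge of $H_h$.

\begin{definition}[Flat systems and metrics]
Let $\cS$ be an indexed family of subsets of a finite set $P$. For $Q\subseteq P$, let $G(Q)$ be the graph on $\cS$ in which two sets are adjacent if they share an element of $Q$. The system $(P,\cS)$ is \emph{$h$-flat} if no graph $G(Q)$ has $H_h$ as an induced minor.

A metric $d$ on $C\cup F$ is \emph{$h$-flat} if, for every finite $P\subseteq C\times[0,\infty)$, the sets
\[ s_i=\{(c,t)\in P: d(i,c)\le t\},\qquad i\in F, \]
form an $h$-flat system.
\end{definition}

Deleting sets or elements preserves flatness. We prove the following general statement, which controls the two parts of the cost separately.

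\begin{theorem}\label{thm:general}
Given an instance of \fl in an $h$-flat metric, $\eps$, and $\Lambda>0$, one can compute a list of solutions in time $n^{\poly(1/\eps)}$ such that the following holds with high probability. For every $D^*\subseteq F$ with $\cost(D^*)\le\Lambda$, the list contains a solution $D$ with
\[ \open(D)\le\open(D^*)+\eps\Lambda\qquad\text{and}\qquad\conn(D)\le\conn(D^*)+\eps\Lambda. \]
\end{theorem}

\subsection{Starting point: from \fl to coverage}\label{sec:reduction}

Most of our work goes into the next theorem. A \emph{measure} $\mu$ assigns a nonnegative rational number to each element. For $X\subseteq\cS$ we write $\bigcup X$ for the union of its sets.

\begin{theorem}\label{thm:core}
Let $(P,\cS)$ be an $h$-flat system with a measure $\mu$ and costs $w:\cS\to\mathbb{Q}_{\ge0}$, and let $n=|P|+|\cS|$. Given $N\ge\mu(P)$, $\rho\ge1$ and $\eps$, one can compute a list of subfamilies of $\cS$ in time $n^{\poly(\rho/\eps)}$ such that the following holds with high probability. For every $X^*\subseteq\cS$ with $\sum_{s\in X^*}\mu(s)\le\rho N$, the list contains a family $X$ with
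\[ w(X)\le w(X^*)\qquad\text{and}\qquad \mu\Big(\bigcup X\Big)\ge\mu\Big(\bigcup X^*\Big)-\eps N. \]
\end{theorem}

We first derive Theorem \ref{thm:general} from it. Compute a $3$-approximate solution $\tilde D$ \cite{JV}. We may assume that $\cost(\tilde D)\le3\Lambda$, since otherwise no $D^*$ exists. Assign every client to a nearest facility of $\tilde D$, and drop the facilities that receive no client. For $i\in\tilde D$, let $cluster(i)$ be its set of clients and put
\[ T_i=f_i+\sum_{c\in cluster(i)}d(c,i),\qquad avg(i)=\frac{T_i}{|cluster(i)|}. \]
Let $K=2+\lceil4/\eps\rceil$. Give each $c\in cluster(i)$ the \emph{cap} $r_c=K\,(d(c,i)+avg(i))$, and define
\[ \conn'(D)=\sum_{c\in C}\min\{d(c,D),r_c\},\qquad\text{where } d(c,\emptyset)=\infty. \]
The caps sum to at most $2K\cost(\tilde D)\le N:=6K\Lambda$.

\begin{lemma}\label{lem:caps}
Given $D\subseteq F$, we can find in polynomial time a set $D'\supseteq D$ with $\conn(D')\le\conn'(D)$ and $\open(D')\le\open(D)+\conn'(D)/(K-2)$.
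\end{lemma}
\begin{proof}
Suppose that some $c\in cluster(i)$ has $d(c,D)>r_c$. Then $d(i,D)>K\,avg(i)$, so every $c'\in cluster(i)$ contributes at least $K\,avg(i)-d(c',i)$ to $\conn'(D)$. The whole cluster therefore contributes at least $(K-1)T_i$. Once $i$ is opened it contributes at most $T_i$, and none of its clients exceeds its cap. So opening $i$ lowers $\conn'$ by at least $(K-2)T_i\ge(K-2)f_i$. Repeat this until no client exceeds its cap. At that point $\conn$ and $\conn'$ agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}, assuming Theorem \ref{thm:core}]
For a client $c$, let $t_1<\dots<t_m$ be the values of $d(i,c)$, $i\in F$, that are less than $r_c$, and let $t_{m+1}=r_c$. For each $l\le m$, create an element $(c,t_l)$ of measure $t_{l+1}-t_l$. The sets $s_i$, with costs $f_i$, form an $h$-flat system on these elements. Its total measure is at most $N$, and
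\[ \conn'(D)=\sum_{c\in C}r_c-\mu\Big(\bigcup_{i\in D}s_i\Big). \]

Let $\theta=2N/(\eps\Lambda)$. Start with $A=\emptyset$. While some facility $i$ covers more than $\theta f_i$ of the measure not yet covered by $A$, add it to $A$. Then $\open(A)\le N/\theta=\eps\Lambda/2$.

Delete the elements covered by $A$. Every set $s_i$ now has measure at most $\theta f_i$, so the sets of $D^*$ have total measure at most $\theta\Lambda=(2/\eps)N$. Apply Theorem \ref{thm:core} with $\rho=2/\eps$ and accuracy $\eps/(6K)$. Its list contains a set $X\subseteq F$ with $\open(X)\le\open(D^*)$ and
\[ \conn'(A\cup X)\le\conn'(A\cup D^*)+\eps\Lambda\le\conn(D^*)+\eps\Lambda\le2\Lambda. \]
Apply Lemma \ref{lem:caps} to $A\cup X$ for every $X$ in the list. For the set $X$ above, this adds opening cost at most $2\Lambda/(K-2)\le\eps\Lambda/2$.
\end{proof}

\subsection{Balanced separators and shallow packings}

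We use two published theorems. The first extends Lee's separator theorem for region intersection graphs \cite{Lee}.

\begin{theorem}[\cite{KL}]\label{thm:KL}
For every fixed graph $H$ there is a randomized polynomial time algorithm for the following task. Given a graph with $n$ vertices and $m$ edges that does not have $H$ as an induced minor, find $O_H(\sqrt m)$ vertices whose removal leaves components with at most $2n/3$ vertices each.
\end{theorem}

We need a version with one weight function for the cost and another for the balance. It follows by a blow-up construction, which is given in Appendix \ref{app}.

\begin{lemma}\label{lem:sep}
Let $G=(V,E)$ have no $H_h$ induced minor. Let $\omega$ be positive integer vertex weights, let $\nu$ be positive rational vertex weights, and put
\[ \Phi=\sum_{v\in V}\omega(v)^2+\sum_{uv\in E}\omega(u)\omega(v). \]
In randomized time polynomial in $\Phi$ and the input size, one can find $Z\subseteq V$ with $\omega(Z)\le C_1\sqrt\Phi$ such that every component of $G-Z$ has $\nu$-weight at most $\frac45\nu(V)$. The constant $C_1$ depends only on $h$.
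\end{lemma}

The second is the shallow packing lemma. The \emph{trace} of a set $s$ on $Q$ is $s\cap Q$.

\begin{theorem}[\cite{DEG,Mus}]\label{thm:packing}
Fix constants $a,\kappa\geq 1$. Let $\cA$ be a family of subsets of $P$ such that, for all $1\le k\le m$, it has at most $a\,m\,k^{\kappa}$ distinct traces of size at most $k$ on any $m$ elements. Let $\mu(P)\le N$, $W\le N$ and $0<\delta<1$. If every member of $\cA$ has measure at most $2W$, and the symmetric difference of any two members has measure more than $\delta W$, then $|\cA|=O(\delta^{-\kappa-1}N/W)$.
\end{theorem}

This is usually stated for the counting measure. The form above follows by replicating elements, which preserves the hypothesis on traces.

\section{Proof of Theorem \ref{thm:main}}

We first verify that our metrics are flat. Sections \ref{sec:sparse}--\ref{sec:dp} then prove Theorem \ref{thm:core}, and Section \ref{sec:finish} derives the theorems of the introduction.

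\subsection{Pseudo-disk graphs are flat}

\begin{lemma}\label{lem:flat}
The metric of a pseudo-disk graph is $5$-flat.
\end{lemma}
\begin{proof}
We identify vertices with their regions and call them disks. Fix a finite set $Q$ of elements $(c,t)$. An element with $t<1$ lies in at most one set $s_i$ and creates no edge. We may therefore assume that every $t$ is a positive integer.

For every facility $i$ and every $e=(c,t)\in s_i\cap Q$, fix a sequence of disks $a_0=i,a_1,\dots,a_m=c$ with $1\le m\le t$ in which consecutive disks intersect. If $c=i$, take $m=1$ and $a_0=a_1$. For $0\le l<m$, fix a point $x_l$ in the interior of $a_l\cap a_{l+1}$. The disks and points chosen for $i$, over all $e$, are the \emph{disks of $i$} and the \emph{junctions of $i$}.

\begin{claim}\label{cl:junction}
If two distinct facilities $i,i'$ are not adjacent in $G(Q)$, then no junction of $i$ lies in a disk of $i'$.
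\end{claim}
Suppose that $x_l\in b_j$, where $x_l$ comes from the sequence $a_0,\dots,a_m$ of $i$ and $(c,t)$, and $b_0,\dots,b_{m'}$ is the sequence of $i'$ and $(c',t')$. Then $b_j$ meets both $a_l$ and $a_{l+1}$, so
\[ d(i,c')\le l+1+(m'-j)\qquad\text{and}\qquad d(i',c)\le j+1+(m-l-1). \]
The sum of these two distances is thus at most $m+m'+1\le t+t'+1$. On the other hand, $i$ and $i'$ share no element of $Q$, so $d(i,c')\ge t'+1$ and $d(i',c)\ge t+1$. This contradiction proves the claim.

Now suppose that $G(Q)$ has $H_5$ as an induced minor. We use it to draw $K_5$. For each vertex $u$ of $K_5$, pick a facility $i_u\in B_u$. It is not isolated in $G(Q)$, so it has a junction $z_u$ in the disk $i_u$. We place $u$ at $z_u$.

For each edge $uv$, take a path from $i_u$ to $i_v$ in $G(Q)$ that stays in $B_u\cup B_{uv}\cup B_v$. We follow this path with a curve starting at $z_u$. Let $i,i''$ be consecutive facilities on the path, sharing the element $e=(c,t)$, and suppose that the curve has reached a junction in the disk $i$. We continue as follows.
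\begin{itemize}
\item Move inside the disk $i$ to the first junction of the sequence of $(i,e)$.
\item Visit the junctions of this sequence in order, going from $x_{l-1}$ to $x_l$ inside $a_l$.
\item Move inside the disk $c$ to the last junction of the sequence of $(i'',e)$.
\item Follow that sequence backwards to its first junction, which lies in the disk $i''$.
\end{itemize}
At the end of the path, move inside the disk $i_v$ to $z_v$. The curve is a concatenation of arcs. Each arc lies in a disk of some facility on the path, and its ends are junctions of facilities on the path. We choose the arcs polygonal and generic.

Consider two edges of $K_5$ with no common endpoint. Their paths use disjoint and nonadjacent branch sets. Let $\alpha\subseteq a$ be an arc of the first curve and $\alpha'\subseteq a'$ an arc of the second, where $a,a'$ are the corresponding disks. By Claim \ref{cl:junction}, the ends of $\alpha$ lie in $a\setminus a'$ and the ends of $\alpha'$ lie in $a'\setminus a$.

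For pseudo-disks both differences are path-connected. Close $\alpha$ up by a path in $a\setminus a'$, and close $\alpha'$ up by a path in $a'\setminus a$. The added paths create no crossing between the two closed curves. Two closed curves in the plane cross an even number of times, and hence so do $\alpha$ and $\alpha'$.

Summing over the arcs, any two independent edges of our drawing of $K_5$ cross an even number of times. This contradicts the Hanani--Tutte theorem.
\end{proof}

The only property of pseudo-disks used here is that the difference of any two is path-connected. The other metrics mentioned in the introduction are easier.

\begin{lemma}\label{lem:flat2}
The metric of an edge-weighted $K_h$-minor-free graph is $h$-flat. The Euclidean plane is $5$-flat.
\end{lemma}
\begin{proof}
Fix $Q$. For each facility $i$, let $Y_i$ be a union of shortest paths from $i$, one to each client $c$ with $(c,t)\in s_i\cap Q$ for some $t$. If $i,i'$ are adjacent in $G(Q)$, then $Y_i$ meets $Y_{i'}$.

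Conversely, suppose that the paths of $i,(c,t)$ and of $i',(c',t')$ meet. Exchanging their tails gives $d(i,c')+d(i',c)\le t+t'$. Hence $d(i,c')\le t'$ or $d(i',c)\le t$, and $i,i'$ are adjacent.

Given an $H_h$ induced minor of $G(Q)$, take the union of the $Y_i$ over each branch set. The unions for the sets $B_u$ are connected and pairwise disjoint. The union for $B_{uv}$ is connected, meets those for $B_u$ and $B_v$, and misses all the others. This yields a $K_h$ minor. In the plane, apply the same argument to the planar graph formed by the arrangement of the segments.
\end{proof}

\subsection{Sparsification}\label{sec:sparse}

Let $(P,\cS)$ be $h$-flat. We start with two consequences of flatness.

\begin{lemma}\label{lem:sparse}
The following hold for every $k\ge2$.
\begin{enumerate}
\item[(i)] If $\cA\subseteq\cS$ and every element of $Q\subseteq P$ lies in at most $k$ sets of $\cA$, then the subgraph of $G(Q)$ induced by $\cA$ is $6\gamma k$-degenerate.
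\item[(ii)] On any $m$ elements, $\cS$ has $O(mk^{\kappa})$ distinct traces of size at most $k$, where $\kappa=2\gamma+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the sampling argument of Clarkson and Shor \cite{CS} in the following form. Suppose that a hypergraph has at most $\gamma|Y|$ distinct traces of size two on every vertex set $Y$. Join two vertices if they lie in a common hyperedge of size at most $k$. Then the resulting graph is $6\gamma k$-degenerate.

To see this, sample each vertex of a set $Y$ with probability $1/k$. An edge inside $Y$ becomes a trace of size two on the sample with probability at least $k^{-2}(1-1/k)^{k-2}\ge1/(3k^2)$. The expected number of such traces is at most $\gamma|Y|/k$. So $Y$ spans at most $3\gamma k|Y|$ edges.

(i) Let $\cA'\subseteq\cA$. Let $\Gamma$ be the graph on $\cA'$ that joins two sets if some element lies in exactly these two members of $\cA'$. Given a subgraph of $\Gamma$, let $Q'$ consist of one such element for each of its edges. The subgraph is then an induced subgraph of $G(Q')$. By flatness and $(\ast)$, $\Gamma$ has no $H_h$ minor, so it has at most $\gamma|\cA'|$ edges. Now apply the sampling argument to the hypergraph on $\cA$ that has one hyperedge $\{s\in\cA:p\in s\}$ for each $p\in Q$.

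(ii) For $Q\subseteq P$, let $\Gamma$ be the graph on $Q$ whose edges are the traces of size two on $Q$. If we pick one set for each edge of $\Gamma$, these sets induce the line graph of $\Gamma$ in $G(Q)$.

Suppose that $\Gamma$ has $K_h$ with every edge subdivided twice as a minor. Fix spanning trees of the branch sets and one connecting edge for each edge of the minor. Let $B_{uv}$ consist of the connecting edge between the two subdivision vertices of $uv$. Let $B_u$ consist of the tree edges for $u$ and for the subdivision vertices next to $u$, together with the connecting edges between them. These sets form an $H_h$ induced minor in the line graph, contradicting flatness. Hence $\Gamma$ has at most $\gamma|Q|$ edges.

A shattered set $Q$ has $\binom{|Q|}2$ traces of size two, so the VC-dimension of $\cS$ is at most $\kappa$. By the sampling argument, the nonempty traces of size at most $k$ on $m$ elements are cliques in a $6\gamma k$-degenerate graph. Each is determined by its first element and its trace on the later neighbors of that element. By the Sauer--Shelah lemma there are at most $m(6\gamma k+1)^\kappa$ of them.
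\end{proof}

We now take an input of Theorem \ref{thm:core} and set $\delta=\eps/(10\rho)$.

\begin{lemma}\label{lem:pool}
In polynomial time one can find $\cA\subseteq\cS$ and $Q\subseteq P$ with the following properties.
\begin{enumerate}
\item[(i)] The subgraph of $G(Q)$ induced by $\cA$ has degeneracy at most $\poly(1/\delta)\log n$.
\item[(ii)] For every $X^*\subseteq \cS$ with $\sum_{s\in X^*}\mu(s)\le\rho N$, there is $X'\subseteq\cA$ with
\[ w(X')\le w(X^*),\qquad\sum_{s\in X'}\mu(s)\le2\rho N,\qquad\mu\Big(Q\cap\bigcup X'\Big)\ge\mu\Big(\bigcup X^*\Big)-3\delta\rho N. \]
\end{enumerate}
\end{lemma}
\begin{proof}
Discard the sets of measure at most $\delta N/n$. Together they cover measure at most $\delta N$. The other sets fall into $L=\lceil\log(n/\delta)\rceil$ classes of the form $\{s:W<\mu(s)\le2W\}$, where $W=N/2^j$ and $1\le j\le L$.

Scan each class in order of nondecreasing cost. If $\mu(s\triangle s')\le\delta W$ for some set $s'$ of the class that is already in $\cA$, make $s'$ the \emph{representative} of $s$. Otherwise add $s$ to $\cA$ and let it represent itself.

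By Lemma \ref{lem:sparse}(ii) and Theorem \ref{thm:packing}, each class contributes at most $\beta N/W$ sets to $\cA$, where $\beta=O(\delta^{-\kappa-1})$. Hence $\sum_{s\in\cA}\mu(s)\le2\beta LN$. Let $Q$ consist of the elements that lie in at most $\lceil2\beta L/\delta\rceil$ sets of $\cA$. Then $\mu(P\setminus Q)\le\delta N$, and (i) follows from Lemma \ref{lem:sparse}(i).

For (ii), let $X'$ consist of the representatives of the sets of $X^*$ that were not discarded. The representative of $s$ costs no more than $s$ and differs from it in measure at most $\delta\mu(s)$. This gives the first two inequalities. The loss in coverage is at most $\delta N$ from discarded sets, $\delta\rho N$ from the replacements, and $\delta N$ from $P\setminus Q$.
\end{proof}

\subsection{Decomposition with width linear in the degeneracy}\label{sec:decomp}

\begin{theorem}\label{thm:decomp}
Let $G=(V,E)$ be a $k$-degenerate $n$-vertex graph with no $H_h$ induced minor, where $k\ge1$, and let $0<\delta<1$. In randomized time $\poly(n,1/\delta)$ one can find sets $Z^1,\dots,Z^T\subseteq V$ such that every vertex lies in at most $\delta T$ of them, together with a tree decomposition of each graph $G-Z^t$ of width $O(k/\delta^3)$.
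\end{theorem}

We first find a single deletion set that is light for given weights.

\begin{lemma}\label{lem:weighted}
Let $G$ be as in Theorem \ref{thm:decomp}, and let $0<\eta\le1/2$. Give each vertex $v$ a weight $\omega(v)=2^{\lambda(v)}\le2n$, where $\lambda(v)\geq 0$ is an integer, and let $\Omega=\omega(V)$. In randomized time $\poly(n,1/\eta)$ one can find $Z\subseteq V$ with $\EE[\omega(Z)]\le3\eta\Omega$, together with a tree decomposition of $G-Z$ of width $O(k/\eta^3)$.
\end{lemma}
\begin{proof}
We call $\lambda(v)$ the \emph{level} of $v$. We write $V_j$, $V_{\le j}$ and $V_{>j}$ for the vertices of level exactly $j$, at most $j$, and more than $j$. Fix an ordering in which every vertex has at most $k$ later neighbors. Charging each edge to its earlier end gives
\begin{equation}\label{eq:edges}
\sum_{uv\in E}\min\{\omega(u),\omega(v)\}\le k\Omega.
\end{equation}

We will delete three sets. The goal is that, for every $j$, each remaining component of $G[V_{\le j}]$ that meets $V_j$ has few vertices of level $j$ and few neighbors of higher level.

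\medskip\noindent{\bf Step 1: few vertices of the top level.}
Let $M=\lceil(40C_1/\eta)^2\rceil$. Orient every edge towards its end of higher level, breaking ties arbitrarily. For each level $j$ and each $v\in V_{\le j}$, put
\[ \nu_j(v)=\frac{\omega(v)}{2^j}\Big(\omega(v)+\frac1k\sum_{u\in V_{\le j}:\ v\to u}\omega(u)\Big). \]
These weights have three properties.
\begin{enumerate}
\item[(a)] $\nu_j(v)\ge2^j$ for every $v\in V_j$.
\item[(b)] For $Y\subseteq V_{\le j}$, the quantity $\Phi$ of Lemma \ref{lem:sep} for $G[Y]$ is at most $k2^j\nu_j(Y)$.
\item[(c)] $\sum_j\nu_j(V_{\le j})\le4\Omega$.
\end{enumerate}
The first two are immediate. For (c), summing over $j$ shows that a vertex $v$ contributes at most $2\omega(v)$, and an edge $v\to u$ contributes at most $2\omega(v)/k$. Now use \eqref{eq:edges}.

For each $j$ separately, start from $G[V_{\le j}]$. While some component $Y$ has $\nu_j(Y)>Mk2^j$, remove from it the separator that Lemma \ref{lem:sep} gives for the weights $\omega$ and $\nu_j$. By (b), this separator has $\omega$-weight at most
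\[ C_1\sqrt{k2^j\nu_j(Y)}=\nu_j(Y)\cdot C_1\sqrt{k2^j/\nu_j(Y)}. \]
Charge this amount to the vertices of $Y$ in proportion to $\nu_j$. The successive components that charge a given vertex shrink in $\nu_j$-weight by a factor of at least $5/4$ each time, and all have $\nu_j$-weight more than $Mk2^j$. So a vertex $v$ is charged at most
\[ \nu_j(v)\,\frac{C_1}{\sqrt M}\sum_{i\ge0}(4/5)^{i/2}\le\frac{10C_1}{\sqrt M}\,\nu_j(v). \]

Let $Z_1$ be the union of all these separators, over all $j$. By (c), $\omega(Z_1)\le\eta\Omega$. Put $G_j=G[V_{\le j}\setminus Z_1]$. By (a),
\begin{equation}\label{eq:step1}
\text{every component of $G_j$ has at most $Mk$ vertices of level $j$.}
\end{equation}
We regard $Z_1$ as fixed from now on.

\medskip\noindent{\bf Step 2: cutting along a random sample.}
Let $R$ contain each vertex independently with probability $p=\eta/k$, and let $R_j=R\cap V_{>j}$. Let $Z_2$ be the set of vertices that have a neighbor in $R$ of strictly higher level. By \eqref{eq:edges}, $\EE[\omega(Z_2)]\le pk\Omega=\eta\Omega$.

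For $v\in V_j\setminus Z_1$, let $K(v)$ be the component of $v$ in the graph obtained from $G_j$ by deleting all neighbors of $R_j$. If $v$ itself is deleted, put $K(v)=\emptyset$. Let $b(v)$ be the number of vertices of $V_{>j}$ that are adjacent to $K(v)$.

\begin{claim}\label{cl:sample}
For every $j$,
\[ \sum_{v\in V_j\setminus Z_1}\EE[b(v)]\le2\gamma k\big(|V_j|/\eta+M|V_{>j}|\big). \]
\end{claim}

For $a\in V_{>j}$ and $v\in V_j\setminus Z_1$, we say that \emph{$v$ reaches $a$} if $G_j$ contains a path from $v$ to a neighbor of $a$ such that no vertex of the path is adjacent to $R_j\setminus\{a\}$. The path may consist of $v$ alone. If $a$ is adjacent to $K(v)$, then $v$ reaches $a$. Therefore
\begin{equation}\label{eq:reach}
\EE[b(v)]\le\sum_{a\in V_{>j}}\Pr[v\text{ reaches }a].
\end{equation}

Let $I$ be the set of vertices of $R_j$ that have no later neighbor in $R$. This is an independent set. The events ``$v$ reaches $a$'' and ``$a$ has no later neighbor in $R$'' depend only on $R\setminus\{a\}$, and both are decreasing in this set. The second has probability at least $1-kp\ge1/2$. By Harris' inequality,
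\begin{equation}\label{eq:harris}
\Pr[a\in I\text{ and }v\text{ reaches }a]\ge\frac p2\,\Pr[v\text{ reaches }a].
\end{equation}

We next bound, for each outcome of $R$, the number of pairs $(v,a)$ such that $a\in I$ and $v$ reaches $a$. By \eqref{eq:step1}, we can partition $V_j\setminus Z_1$ into at most $Mk$ groups, each of which has at most one vertex in any component of $G_j$. For a group $U$, let $\Gamma$ be the bipartite graph between $U$ and $I$ that joins $v$ to the vertices it reaches. Fix a witnessing path for each edge of $\Gamma$.

We show that every subgraph $\Gamma'$ of $\Gamma$ without isolated vertices is an induced minor of $G$. Represent each $a\in I$ by itself. Represent each $v\in U$ by the union of the witnessing paths of its edges in $\Gamma'$. These unions are connected. They lie in different components of $G_j$, so they are disjoint and pairwise nonadjacent. They also avoid the independent set $I$. Finally, the witnessing path of an edge $va$ is adjacent to $a$ and to no other vertex of $R_j$. So the union for $v$ is adjacent in $I$ exactly to the neighbors of $v$ in $\Gamma'$.

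By $(\ast)$, $\Gamma$ has no $H_h$ minor, so it has at most $\gamma(|U|+|I|)$ edges. Summing over the groups, the number of pairs is at most $\gamma(|V_j|+Mk|R_j|)$. Take expectations and use \eqref{eq:reach} and \eqref{eq:harris}:
\[ \sum_{v\in V_j\setminus Z_1}\EE[b(v)]\le\frac2p\,\gamma\big(|V_j|+Mkp\,|V_{>j}|\big). \]
Since $p=\eta/k$, this proves Claim \ref{cl:sample}.

\medskip\noindent{\bf Step 3: few neighbors of higher level.}
Multiply the inequality of Claim \ref{cl:sample} by $2^j$ and sum over $j$. We have $\sum_j2^j|V_j|=\Omega$ and $\sum_j2^j|V_{>j}|\le\Omega$, so
\[ \sum_{v\notin Z_1}\omega(v)\,\EE[b(v)]\le2\gamma k\,(1/\eta+M)\,\Omega. \]
Let $M'=2\gamma(1/\eta+M)/\eta=O(\eta^{-3})$, and let $Z_3=\{v\notin Z_1:b(v)>M'k\}$. Markov's inequality gives $\EE[\omega(Z_3)]\le\eta\Omega$.

\medskip\noindent{\bf The tree decomposition.}
Let $Z=Z_1\cup Z_2\cup Z_3$. Eliminate the vertices of $G-Z$ in order of nondecreasing level, each time turning the remaining neighbors of the eliminated vertex into a clique.

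Let $v\notin Z$ have level $j$, and let $K'$ be its component in $G[V_{\le j}\setminus Z]$. When $v$ is eliminated, each of its remaining neighbors is either a vertex of level $j$ in $K'$, or a vertex of $V_{>j}$ adjacent to $K'$. Since $K'$ avoids $Z_1$ and $Z_2$, we have $K'\subseteq K(v)$. By \eqref{eq:step1} and because $v\notin Z_3$, the vertex $v$ has at most $(M+M')k$ remaining neighbors. The elimination ordering therefore yields a tree decomposition of width at most $(M+M')k=O(k/\eta^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
We use multiplicative weights. Let $\eta=\delta/72$ and $T=\lceil3\log(2n)/\delta\rceil$. Start with $y(v)=1$ for every vertex.

In round $t$, let $\omega(v)$ be the least power of two that is at least $\max\{1,\,n\,y(v)/y(V)\}$. Then $\omega(v)\le2n$ and $\Omega\le4n$. Repeat Lemma \ref{lem:weighted} until it returns a set $Z^t$ with $\omega(Z^t)\le6\eta\Omega$. Each attempt succeeds with probability at least $1/2$. This set satisfies
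\[ y(Z^t)\le y(V)\,\omega(Z^t)/n\le(\delta/3)\,y(V). \]
Now double $y(v)$ for every $v\in Z^t$.

After $T$ rounds we have $y(V)\le n(1+\delta/3)^T$. Hence no vertex was doubled more than $\log n+T\log(1+\delta/3)\le\delta T$ times.
\end{proof}

\subsection{Dynamic Program}\label{sec:dp}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Recall that $\delta=\eps/(10\rho)$. Compute $\cA$ and $Q$ by Lemma \ref{lem:pool}, and let $G$ be the subgraph of $G(Q)$ induced by $\cA$. By flatness, $G$ has no $H_h$ induced minor. Theorem \ref{thm:decomp} gives sets $Z^1,\dots,Z^T\subseteq\cA$ and tree decompositions of the graphs $G-Z^t$ of width $\poly(1/\delta)\log n$.

Round the measure of each element of $Q$ down to a multiple of $\delta N/n$. This changes the measure of any subset of $Q$ by at most $\delta N$. We call the rounded measure, counted in units of $\delta N/n$, the \emph{value}. Values are integers between $0$ and $n/\delta$.

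For each $Z=Z^t$ we run the following dynamic program on a rooted binary tree decomposition of $G-Z$. For an element of $Q$, the sets of $\cA\setminus Z$ that contain it form a clique, so they lie in a common bag. Assign the element to one node with such a bag.

\medskip\noindent{\bf Table.}
For a node $x$, a subset $Y$ of its bag and an integer $q$, the entry $A[x,Y,q]$ is the least cost of a family $X$ satisfying the following conditions:
\begin{itemize}
\item $X$ uses only sets that appear in bags of the subtree of $x$;
\item $X$ meets the bag of $x$ exactly in $Y$;
\item among the elements assigned to the subtree of $x$, those covered by $X$ have value exactly $q$.
\end{itemize}

\noindent{\bf Filling in the table.}
The set $Y$ alone determines which elements assigned to $x$ are covered. Let $q_0$ be their value. For each child $x_i$ of $x$, choose a subset $Y_i$ of its bag that agrees with $Y$ on the intersection of the two bags, and an integer $q_i$, such that $q=q_0+\sum_iq_i$. Then $A[x,Y,q]$ is the minimum, over these choices, of
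\[ w(Y)+\sum_i\big(A[x_i,Y_i,q_i]-w(Y_i\cap Y)\big). \]
At a leaf the sums are empty, and a minimum over no choices is $\infty$. For every attainable value $q$, we read off at the root a cheapest family of value $q$ and add it to the list.

\medskip\noindent{\bf Analysis.}
Given $X^*$, let $X'$ be as in Lemma \ref{lem:pool}(ii). Every set lies in at most $\delta T$ of the $Z^t$. So for some $t$, the sets of $X'\cap Z^t$ have total measure at most $2\delta\rho N$. The list contains a family $X$ that has the same value as $X'\setminus Z^t$ and costs no more. Thus $w(X)\le w(X^*)$, and
\[ \mu\Big(\bigcup X\Big)\ge\mu\Big(\bigcup X^*\Big)-3\delta\rho N-2\delta\rho N-\delta N\ge\mu\Big(\bigcup X^*\Big)-\eps N. \]
Each bag has $2^{\poly(1/\delta)\log n}$ subsets, so the running time is $n^{\poly(\rho/\eps)}$.
\end{proof}

\subsection{Completing the proofs}\label{sec:finish}

The arguments below use only that the metric is flat, so by Lemmas \ref{lem:flat} and \ref{lem:flat2} they apply to all the metrics in the introduction. In each case we rescale $\eps$ by a constant at the end.

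\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda$ be the cost of a $3$-approximate solution. If $\Lambda=0$, that solution is optimal. Otherwise apply Theorem \ref{thm:general} and return the cheapest solution in the list. Its cost is at most $\opt+2\eps\Lambda\le(1+6\eps)\opt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knapsack}]
Let $\opt$ be the optimal connection cost, and let $w_i$ be the facility weights. The cases $\opt=0$ and $B=0$ are trivial. Otherwise, try all powers of two in the range of possible costs, so that we may assume we know $\Lambda_0\in[\opt,2\opt]$. Set $f_i=w_i\Lambda_0/B$ and $\Lambda=2\Lambda_0$. An optimal solution then has \fl cost at most $\Lambda$. By Theorem \ref{thm:general}, the list contains a solution of weight at most $(1+2\eps)B$ and connection cost at most $(1+4\eps)\opt$. Among all listed solutions of weight at most $(1+2\eps)B$, return one of least connection cost.
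\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coverage}]
The elements $(c,t_c)$, with the client values as the measure, give a flat system of total measure $N$. Order an optimal family greedily, so that each set covers as much new measure as possible. Call this new measure the \emph{gain} of the set. Guess the first $\lceil1/\eps\rceil$ sets, or the whole family if it is smaller. Delete the elements that they cover, and let $B'$ be the remaining budget. If $B'=0$, take all sets of cost zero and stop. Otherwise, note that every later set has gain at most $\eps N$.

For the analysis, discard later sets of positive cost in order of nondecreasing ratio of gain to cost, until at least an $\eps$-fraction of the cost of the later sets is gone. The discarded gains sum to at most $2\eps N$. The remaining later sets form a family $X^*$ of cost at most $(1-\eps)B'$.

Let $\theta=N/(\eps B')$. While some set $s$ covers new measure more than $\theta w(s)$, the algorithm buys it and deletes its elements. This costs at most $\eps B'$ in total. Afterwards $\sum_{s\in X^*}\mu(s)\le\theta B'=N/\eps$, so Theorem \ref{thm:core} applies with $\rho=1/\eps$.

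Some family in its list, together with the guessed and bought sets, costs at most $B$ and covers at least $\opt-3\eps N$. We return the best feasible solution over all guesses and all listed families.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AK} P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs. \emph{Theoret. Comput. Sci.}, 2000.
\bibitem{ARR} S. Arora, P. Raghavan and S. Rao. Approximation schemes for Euclidean $k$-medians and related problems. \emph{STOC}, 1998.
\bibitem{BCM} S. Bhore, T. M. Chan and P. Manurangsi. Approximation algorithms for geometric maximum coverage. arXiv:2607.29160, 2026.
\bibitem{BC} R. Browne and H.-C. Chang. Single-criteria metric $r$-dominating set problem via minor-preserving support. arXiv:2604.00219, 2026.
\bibitem{CCTZ} H.-C. Chang, J. Conroy, Z. Tan and D. W. Zheng. $O(1)$-distortion planar emulators for string graphs. arXiv:2510.21700, 2025.
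\bibitem{CGL} H.-C. Chang, J. Gao and H. Le. Computing diameter$+2$ in truly-subquadratic time for unit-disk graphs. \emph{SoCG}, 2024.
\bibitem{CDRS} S. Chaplick, M. De, A. Ravsky and J. Spoerhase. Approximation schemes for geometric coverage problems. arXiv:1607.06665, 2016.
\bibitem{CS} K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 1989.
\bibitem{CFS} V. Cohen-Addad, A. E. Feldmann and D. Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. \emph{FOCS}, 2019.
\bibitem{CKM} V. Cohen-Addad, P. N. Klein and C. Mathieu. Local search yields approximation schemes for $k$-means and $k$-median in Euclidean and minor-free metrics. \emph{SIAM J. Comput.}, 2019.
\bibitem{CPP} V. Cohen-Addad, Ma. Pilipczuk and Mi. Pilipczuk. A polynomial-time approximation scheme for facility location on planar graphs. \emph{FOCS}, 2019.
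\bibitem{DEG} K. Dutta, E. Ezra and A. Ghosh. Two proofs for shallow packings. \emph{SoCG}, 2015.
\bibitem{Dvo} Z. Dvo\v{r}\'ak. Sublinear separators, fragility and subexponential expansion. \emph{European J. Combin.}, 2016.
\bibitem{FRSS} Z. Friggstad, M. Rezapour, M. R. Salavatipour and H. Sun. A QPTAS for facility location on unit disk graphs. arXiv:2405.08931, 2024.
\bibitem{GW} B. G\"artner and E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.}, 2001.
\bibitem{GP} M. Gibson and I. A. Pirwani. Algorithms for dominating set in disk graphs: breaking the $\log n$ barrier. \emph{ESA}, 2010.
\bibitem{GK} S. Guha and S. Khuller. Greedy strikes back: improved facility location algorithms. \emph{J. Algorithms}, 1999.
\bibitem{HMM} M. Hajiaghayi, M. Mahdian and V. Mirrokni. Metric facility location at the approximation threshold. arXiv:2611.35229, 2026.
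\bibitem{Hic} R. Hickingbotham. Induced minors, asymptotic dimension, and Baker's technique. arXiv:2508.06190, 2025.
\bibitem{JV} K. Jain and V. V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. \emph{J. ACM}, 2001.
\bibitem{KM} S. Kisfaludi-Bak and D. Marx. Approximation schemes for subset TSP and Steiner tree on geometric intersection graphs. arXiv:2603.26397, 2026.
\bibitem{KL} T. Korhonen and D. Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. \emph{SODA}, 2024.
\bibitem{Le} H. Le. Planar graphs embed into graphs with treewidth $O(\log n/\eps)$. arXiv:2611.31072, 2026.
\bibitem{Lee} J. R. Lee. Separators in region intersection graphs. \emph{ITCS}, 2017.
\bibitem{Li} S. Li. A 1.488 approximation algorithm for the uncapacitated facility location problem. \emph{Inform. and Comput.}, 2013.
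\bibitem{LPSXZ} D. Lokshtanov, F. Panolan, S. Saurabh, J. Xue and M. Zehavi. A framework for approximation schemes on disk graphs. \emph{SODA}, 2023.
\bibitem{Mus} N. H. Mustafa. A simple proof of the shallow packing lemma. \emph{Discrete Comput. Geom.}, 2016.
\bibitem{RR} R. Raman and S. Ray. Constructing planar support for non-piercing regions. \emph{Discrete Comput. Geom.}, 2020.
\end{thebibliography}

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:sep}]
Let $t$ be a large integer that depends only on $h$, and let $\Pi=t^2\Phi$. We build a graph $G'$ as follows. Replace each vertex $v$ by a clique $T_v$ on $t\omega(v)$ vertices. For every edge $uv$, join $T_u$ completely to $T_v$. Finally, attach
\[ \left\lceil\frac{\Pi\,\nu(v)}{t\,\omega(v)\,\nu(V)}\right\rceil \]
pendant vertices to each vertex of $T_v$. Since $\omega(V)\le\Phi$, the graph $G'$ has at most $(1+2/t)\Pi$ vertices and at most $3\Pi$ edges.

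Let $H'$ be $K_h$ with every edge subdivided three times. We show that $H'$ is not an induced minor of $G'$. Suppose that it is. As $H'$ has minimum degree two, no branch set is a single pendant vertex, so we may remove the pendant vertices from all branch sets. Project each $T_v$ to $v$. Connected sets project to connected sets, and nonadjacent branch sets project to disjoint nonadjacent sets.

For a vertex $u$ of $K_h$, let $B_u$ be the union of the projections for $u$ and for its neighbors in $H'$. The sets $B_u$ are connected, disjoint and pairwise nonadjacent. For an edge $uv$, let $Y_{uv}$ be the projection for its middle subdivision vertex. This set meets or is adjacent to each of $B_u$ and $B_v$. It is disjoint from, and nonadjacent to, all the other sets $B_{u'}$ and $Y_{u'v'}$.

Take a shortest path from $B_u$ to $B_v$ in $G[B_u\cup Y_{uv}\cup B_v]$, and let $B_{uv}$ be its interior. This is a nonempty subset of $Y_{uv}$. The sets $B_u$ and $B_{uv}$ form an $H_h$ induced minor of $G$, which is a contradiction.

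Theorem \ref{thm:KL} now gives a balanced separator $Z'$ of $G'$ with $|Z'|\le C_0t\sqrt\Phi$, where $C_0$ depends only on $h$. Let $Z$ be the set of vertices $v$ for which $Z'$ contains at least a tenth of $T_v$. Then $\omega(Z)\le10|Z'|/t\le10C_0\sqrt\Phi$.

Let $K$ be a component of $G-Z$. The vertices of $\bigcup_{v\in K}T_v$ outside $Z'$ lie in a single component of $G'-Z'$. At least $0.9\,\Pi\,\nu(K)/\nu(V)$ pendant vertices are attached to them, and at most $|Z'|$ of these belong to $Z'$. Therefore
\[ 0.9\,\frac{\nu(K)}{\nu(V)}\le\frac23\Big(1+\frac2t\Big)+\frac{|Z'|}{\Pi}\le\frac23\Big(1+\frac2t\Big)+\frac{C_0}{t}. \]
For $t$ large enough the right side is at most $0.72$, which gives $\nu(K)\le\frac45\nu(V)$.
\end{proof}

\end{document}
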